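\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calx}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Res}{\operatorname{Res}}

\title[The Green-Griffiths-Lang conjecture via resultants]
{The Green-Griffiths-Lang conjecture for generic hypersurfaces via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'erczi proved that the entire curves in a generic hypersurface
$X\subset\PP^{n+1}$ of degree at least $n^{9n}$ all lie in one proper algebraic
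subset of $X$. We give a short proof of this theorem which works as soon as
$\deg(X)\ge 7n^5$. The necessary differential equation comes from a single
resultant and a system of linear equations. The only result from hyperbolicity
theory that we use without proof is the fundamental vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The jets of curves in a hypersurface are cut out by the equation of the
hypersurface and its derivatives. Fix integers $d>n\ge 2$, and let $\calp$ be the
space of polynomials of degree at most $d$ in $z=(z_1,\ldots,z_{n+1})$. Let
$U\subset\calp$ be the Zariski open set of those $F$ in which $z_{n+1}^d$ has a
nonzero coefficient and whose homogenisation defines a smooth hypersurface
$X_F\subset\PP^{n+1}$ of degree $d$. We write an $n$-jet in $\CC^{n+1}$ as
\[\gamma(t)=x+u_1t+\ldots+u_nt^n,\qquad x,u_1,\ldots,u_n\in\CC^{n+1},\]
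and expand $F(\gamma(t))=\sum_j F_j(x,u)t^j$. The $n$-jets of the affine parts of
all the $X_F$ then form the variety
\[\calj=\{(F,x,u): F\in U,\ F_0(x,u)=\ldots=F_n(x,u)=0\}.\]
The vector $u=(u_1,\ldots,u_n)$ has $N=n(n+1)$ coordinates. We give the
coordinates of $u_j$ weight $j$, and give weight $0$ to $x$ and to the
coefficients of $F$. A polynomial in these variables \emph{has weight $m$} if all
its monomials do. We write $\CC[F]$ for the polynomial ring in the coefficients
of $F$.

A polynomial of weight $m$ defines a jet differential on each $X_F$, with a pole
at infinity. It yields a differential equation for entire curves if it vanishes
along another hyperplane to an order larger than the order of this pole. Our
technical result supplies such polynomials when $d$ is large.

\begin{theorem}\label{technical}
There are integers $\delta\ge 1$ and $0\le m\le\frac{N(N+1)}{d-1}\,\delta$, and
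polynomials $Q,T\in\CC[F,x_1,u]$ of weight $m$, such that
\[\deg_{x_1}Q<\delta,\qquad Q\not\equiv 0\ \text{ on }\calj,\qquad
Q=x_1^{2\delta}\,T\ \text{ on }\calj.\]
\end{theorem}

The idea is to eliminate $x_2,\ldots,x_{n+1}$ from the $n+1$ equations of $\calj$.
This leaves one relation between $x_1$ and $u$, whose degree in $x_1$ is much
larger than its weight. By linear algebra, some multiple of the relation has a
long gap in its powers of $x_1$. The terms below the gap form $Q$, and those above
it form $-x_1^{2\delta}T$.

According to the Green-Griffiths-Lang (GGL) conjecture \cite{gg,lang}, the union
of the nonconstant entire curves in a projective variety of general type is never
Zariski dense. For generic hypersurfaces Siu \cite{siu04,siu15}, motivated by work
of Clemens, Ein and Voisin \cite{voisin}, introduced a method in two steps:
construct one jet differential, and then differentiate it along ``slanted'' vector
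fields, which move the hypersurface together with the jet. These fields were
developed by P\u{a}un \cite{paun}, Merker \cite{merker} and Darondeau \cite{dar}.
Diverio, Merker and Rousseau \cite{dmr} carried out the first step with Morse
inequalities on the Demailly-Semple tower and reached the degree bound $2^{n^5}$.
B\'erczi \cite{berczi} lowered it to $n^{9n}$ by equivariant localisation.
B\'erczi and Kirwan \cite{bk} obtained $16n^3(5n+4)$ using non-reductive geometric
invariant theory. Cadorel \cite{cadorel} found a lighter proof, with the bound
$\frac{153}{4}n^5$. It combines Morse inequalities and estimates for weighted
Segre classes with the vector fields of \cite{dar}.

A second method, due to Brotbek \cite{brotbek}, proves the stronger property of
hyperbolicity. It studies Wronskians on Fermat-type hypersurfaces and uses the
openness of ampleness on a blow-up of the Demailly-Semple tower. It was made
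effective by Deng \cite{deng} and simplified by Demailly \cite{dem}, with bounds
of the form $n^{O(n)}$. Recently Guo, Hou and Xie \cite{ghx} obtained
hyperbolicity in the optimal degrees, for large $n$, outside a set of equations of
measure zero. Their theorem does not give a Zariski open set.

We follow Siu's two steps and deduce from Theorem \ref{technical} the following.

\begin{theorem}\label{main}
Let $n\ge 2$ and $d>n(n+1)(2n+1)(n^2+n+1)$. Every $X$ in a nonempty Zariski open
set of smooth hypersurfaces of degree $d$ in $\PP^{n+1}$ has a closed algebraic
subset $Y\subsetneq X$ which contains the images of all nonconstant holomorphic
maps $f:\CC\to X$.
\end{theorem}

The bound equals $2n^5+5n^4+6n^3+4n^2+n<7n^5<n^{9n}$. Hence Theorem \ref{main}
contains \cite[Theorem 1.2]{berczi}, where the necessary assumption $n\ge2$ is
implicit. The bound of \cite{bk} is smaller for large $n$; our aim is the
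simplicity of the proof. Besides basic algebraic geometry we quote only the
fundamental vanishing theorem and the existence and degree of the resultant. We
need no compactified jet space, characteristic classes, Morse inequalities or
semicontinuity of cohomology, and we construct the vector fields from scratch in
\S\ref{subsec:fields}.

The closest earlier argument is that of \cite{siu15}. There too a jet differential
is found by linear algebra among polynomials in the affine coordinates and their
derivatives, in analogy with Siegel's lemma, and a separate injectivity lemma
shows that it is nonzero on $X$. The new point here is to eliminate first. The
linear algebra then involves a single polynomial, and nonvanishing follows by
comparing two degrees. Our vector fields are variants of those in
\cite{siu04,paun,merker,dar}, with a shorter construction by Taylor truncation.
The concluding differentiation argument is that of \cite{siu04,dmr}.

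\section{Jet differentials}\label{sec:jets}

\subsection{Jets of the universal hypersurface}\label{subsec:universal}

Let $\calx=\{(F,x)\in U\times\CC^{n+1}:F(x)=0\}$. Solving for the constant term of
$F$ identifies $\calx$, and also its fibre over any $x$, with an open subset of an
affine space. For $j\ge1$ Taylor's formula gives
\begin{equation}\label{taylor}
F_j=dF_x(u_j)+\sum_{l\ge2}\frac1{l!}
\sum_{\substack{j_1+\ldots+j_l=j\\ j_1,\ldots,j_l\ge1}}
d^lF_x(u_{j_1},\ldots,u_{j_l}).
\end{equation}
So $F_j$ has weight $j$ and degree at most $d-1$ in $x$. Where
$\partial_iF(x)\ne0$, the equations $F_1=\ldots=F_n=0$ successively express the
$i$th coordinate of each $u_j$ as a polynomial of weight $j$ in the remaining
$n^2$ coordinates of $u$, with coefficients regular in $(F,x)$. Thus
$\calj\to\calx$ is a Zariski locally trivial bundle with fibre $\CC^{n^2}$. This
has the following consequences.
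\begin{enumerate}
\item[(a)] $\calj$ is irreducible. The projections $\calj\to\calx\to U$ are
smooth, hence Zariski open.
\item[(b)] The fibre $\calj_x$ of $\calj$ over a point $x\in\CC^{n+1}$ is smooth.
\item[(c)] On the fibre $\calj_{F,x}\simeq\CC^{n^2}$ over $(F,x)\in\calx$, a
polynomial of weight $m$ restricts to a polynomial of degree at most $m$.
\end{enumerate}

\subsection{The vanishing theorem}

For a complex manifold $X$ let $E^{GG}_{k,m}$ be the Green-Griffiths vector
bundle. Its local sections are the polynomials of weight $m$, with holomorphic
coefficients, in the first $k$ derivatives of a germ of curve in $X$.

\begin{theorem}[Fundamental vanishing theorem \cite{gg,sy}, see also \cite{dem}]
\label{vanishing}
Let $L$ be an ample line bundle on a projective manifold $X$. Every
$\omega\in H^0(X,E^{GG}_{k,m}\otimes L^{-1})$ vanishes on all $k$-jets of all
holomorphic maps $f:\CC\to X$.
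\end{theorem}

We use it in the following affine form.

\begin{corollary}\label{criterion}
Fix $F\in U$. Let $A,B\in\CC[x,u]$ have weight $m$, and suppose that $A=x_1^eB$ on
the $n$-jets of $X_F\cap\CC^{n+1}$, where $e>\deg_xA+2m$. Then $A$ vanishes on the
$n$-jet of any holomorphic map $f:\CC\to X_F$ at any point $t_0$ with
$f(t_0)\in\CC^{n+1}$.
\end{corollary}

\begin{proof}
Write $z_i=Z_i/Z_0$ in homogeneous coordinates. The $j$th derivative of $Z_i/Z_0$
has denominator $Z_0^{j+1}$, and $j+1\le 2j$ for $j\ge1$. Therefore $Z_0^{e-1}A$
is a holomorphic section of $E^{GG}_{n,m}\otimes\calo(e-1)$ on $X_F$. The section
$\omega=Z_0^{e-1}A/Z_1^e$ of $E^{GG}_{n,m}\otimes\calo(-1)$ is holomorphic where
$Z_1\ne0$. It is also holomorphic where $Z_0\ne0$, since there it equals $B/Z_0$.
The set $X_F\cap\{Z_0=Z_1=0\}$ has codimension two in $X_F$, because
$[0:\ldots:0:1]\notin X_F$. So $\omega$ extends to $X_F$ by Hartogs' theorem, and
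Theorem \ref{vanishing} applies.
\end{proof}

\section{Resultants}\label{sec:resultants}

We recall the classical resultant; see \cite[Chapter 3, \S\S2--3]{clo}.

\begin{theorem}\label{resultant}
Fix $d_0,\ldots,d_r\ge1$. There is a polynomial $\Res(H_0,\ldots,H_r)$ in the
coefficients of forms $H_0,\ldots,H_r$ of degrees $d_0,\ldots,d_r$ in $r+1$
variables, which vanishes exactly when the forms have a common zero in $\PP^r$. It
is homogeneous of degree $\prod_{i\ne j}d_i$ in the coefficients of $H_j$.
\end{theorem}

The effect of elimination on jets can already be seen for plane curves.

\begin{example}
The $1$-jets of the Fermat curve satisfy $x_1^d+x_2^d=1$ and
$x_1^{d-1}x_1'+x_2^{d-1}x_2'=0$. Eliminating $x_2$ gives
\[x_1^{d(d-1)}(-x_1')^d=(1-x_1^d)^{d-1}(x_2')^d.\]
This relation has degree $d(d-1)$ in $x_1$, but its weight is only $d$.
\end{example}

\section{Elimination on the jet space}\label{sec:elimination}

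Let $y$ be a new variable of weight $0$, and let $\pi(F,x,u)=(F,x_1,u)$ be the
projection to the affine space with coordinates $(F,y,u)$.

\begin{proposition}\label{relation}
The Zariski closure of $\pi(\calj)$ is the zero set of an irreducible polynomial
$P\in\CC[F,y,u]$, whose degree $\delta$ in $y$ and weight $w$ satisfy
\begin{equation}\label{ratio}
\delta\ge1,\qquad w\le\frac{N}{2(d-1)}\,\delta.
\end{equation}
\end{proposition}

\begin{proof}
Using a variable $x_0$, homogenise $F_0$ in $x$ to a form $H_0$ of degree $d$, and
$F_1,\ldots,F_n$ to forms $H_1,\ldots,H_n$ of degree $d-1$. The polynomial
\[R(F,y,u)=\Res(H_0,\ldots,H_n,\,x_1-yx_0)\]
vanishes on $\pi(\calj)$. Put $\Delta=d(d-1)^n$. By Theorem \ref{resultant}, $R$
has weight
\[(1+2+\ldots+n)\frac{\Delta}{d-1}=\frac{N}{2(d-1)}\,\Delta\]
and degree at most $\Delta$ in $y$, and the coefficient of $y^\Delta$ is
$\rho(F,u)=\Res(H_0,\ldots,H_n,-x_0)$.

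This coefficient is not identically zero. Indeed, take
$F=z_1^d+\ldots+z_{n+1}^d-1$ and let $u_j$ be the $j$th basis vector. By
\eqref{taylor} the forms $H_0,\ldots,H_n$ restrict on $x_0=0$ to
\[x_1^d+\ldots+x_{n+1}^d,\quad d\,x_1^{d-1},\quad\ldots,\quad d\,x_n^{d-1},\]
which have no common zero in $\PP^n$. Hence $\deg_yR=\Delta$. The irreducible
factors of $R$ are homogeneous for the weight, and both the weight and the degree
in $y$ are additive in products. So some irreducible factor $P$ satisfies
\eqref{ratio}.

Since $P$ involves $y$, it divides no nonzero polynomial in $(F,u)$. The points of
$\{P=0\}$ with $F\in U$ and $\rho\ne0$ are therefore dense in $\{P=0\}$. At such a
point $H_0,\ldots,H_n$ and $x_1-yx_0$ have a common zero because $R=0$, and this
zero has $x_0\ne0$ because $\rho\ne0$. So the point lies in $\pi(\calj)$. We have
shown that
\[\{P=0\}\subset\overline{\pi(\calj)}\subset\{R=0\}.\]
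The outer sets are hypersurfaces and the middle one is irreducible by (a), so the
first inclusion is an equality.
\end{proof}

\subsection{Proof of Theorem \ref{technical}: a multiple with a gap}

Let $v(s)$ be the number of monomials in $u$ of weight at most $s$. We use a
standard doubling argument.

\begin{lemma}\label{doubling}
There is an integer $s\ge0$ with $s+w\le2(N+1)w$ and $v(s+w)<2v(s)$.
\end{lemma}

\begin{proof}
Halving the $N$ exponents of a monomial and rounding down shows that
$v(2k)\le2^Nv(k)$ for all $k\ge0$. If $v(s+w)\ge2v(s)$ held for each of
$s=(N+1)w,(N+2)w,\ldots,(2N+1)w$, we would get $v(2k)\ge2^{N+1}v(k)$ for
$k=(N+1)w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{technical}]
Take $P,\delta,w$ from Proposition \ref{relation} and $s$ from Lemma
\ref{doubling}, and let $K$ be the fraction field of $\CC[F]$. We look for
$S\in K[y,u]$, of degree less than $2\delta$ in $y$ and with monomials of weight
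at most $s$, such that the powers $y^\delta,\ldots,y^{2\delta-1}$ do not occur in
$SP$. This is a system of $\delta v(s+w)$ homogeneous linear equations over $K$ in
$2\delta v(s)$ unknowns, so it has a nonzero solution. Since $P$ has weight $w$,
each weight component of a solution is a solution. Choosing a nonzero component
and clearing denominators, we get
\[SP=Q-y^{2\delta}T,\qquad \deg_yQ<\delta,\]
where $Q,T\in\CC[F,y,u]$ have weight
\[m\le s+w\le2(N+1)w\le\frac{N(N+1)}{d-1}\,\delta.\]
Setting $y=x_1$ gives $Q=x_1^{2\delta}T$ on $\calj$.

The function $x_1$ is not identically zero on $\calj$, so the irreducible
polynomial $P$ is not divisible by $y$. The lowest power of $y$ in $SP$ is
therefore the same as in $S$, and its exponent is less than $2\delta$. Hence
$Q\ne0$. As $\deg_yQ<\deg_yP$, the polynomial $P$ does not divide $Q$. By
Proposition \ref{relation} this means that $Q\not\equiv0$ on $\calj$.
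\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

It remains to differentiate the identity $Q=x_1^{2\delta}T$ without raising the
degree in $x$ by much.

\subsection{Slanted vector fields}\label{subsec:fields}

We need less than the global generation theorems of \cite{merker,dar}, since we
stay in one affine chart and never move the point $x$.

\begin{definition}
A polynomial vector field $\theta$ in the variables $(F,x,u)$ is \emph{admissible}
if, as a derivation of $\CC[F,x,u]$, it annihilates $x_1,\ldots,x_{n+1}$ and
$F_0,\ldots,F_n$, preserves weights, and raises the degree in $x$ by at most
$2n-1$.
\end{definition}

Admissible fields form a complex vector space, and their local flows preserve
$\calj$ and each $\calj_x$. We write a vector with zero $x$-component as
$(\dot F,\dot\gamma)$, where $\dot F\in\calp$ and
$\dot\gamma(t)=\dot u_1t+\ldots+\dot u_nt^n$. It annihilates $F_0,\ldots,F_n$ if
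and only if
\begin{equation}\label{tangent}
\dot F(\gamma(t))+\sum_{i=1}^{n+1}\partial_iF(\gamma(t))\,\dot\gamma_i(t)
\equiv0\pmod{t^{n+1}}.
\end{equation}
Let $\mm$ be the ideal generated by $z_1-x_1,\ldots,z_{n+1}-x_{n+1}$. Elements of
$\mm^{n+1}$ become divisible by $t^{n+1}$ when we substitute $z=\gamma(t)$.

\begin{lemma}\label{truncation}
For $1\le|\alpha|\le n$ and $1\le i\le n+1$ there is a polynomial
$G_{\alpha,i}\in\CC[F,x,z]$, of degree at most $d$ in $z$ and at most $2n-1$ in
$x$, such that
\[G_{\alpha,i}\equiv(z-x)^\alpha\,\partial_iF(z)\pmod{\mm^{n+1}}.\]
\end{lemma}

\begin{proof}
Write each monomial of $\partial_iF$ as $z^\beta z^\nu$ with $|\beta|\le d-n$ and
$|\nu|\le n-1$. Expand $(z-x)^\alpha z^\nu$ in powers of $z-x$ and drop the terms
of order greater than $n$. What remains has degree at most $n$ in $z$, and total
degree at most $2n-1$ in $(x,z)$. Multiply it by $z^\beta$ and by the coefficient
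of the monomial, and sum over the monomials.
\end{proof}

Let $e_1,\ldots,e_{n+1}$ be the standard basis of $\CC^{n+1}$, and define the
fields
\begin{align*}
\theta_{\alpha,i}&=\bigl(-G_{\alpha,i},\ (\gamma(t)-x)^\alpha e_i
\bmod t^{n+1}\bigr), && 1\le|\alpha|\le n,\quad 1\le i\le n+1,\\
\eta_{\alpha,\beta}&=\bigl((z-x)^\alpha z^\beta,\ 0\bigr),
&& |\alpha|=n+1,\quad |\beta|\le d-n-1.
\end{align*}
They satisfy \eqref{tangent} identically. In each of them $\dot F$ is independent
of $u$ and has degree at most $2n-1$ in $x$ (note that $n+1\le2n-1$), while
$\dot u_j$ is independent of $x$ and has weight $j$. So these fields are
admissible.

\begin{proposition}\label{span}
Let $p=(F,x,u)\in\calj$ with $u_1\ne0$. Every tangent vector to $\calj_x$ at $p$
is the value of an admissible field.
\end{proposition}

\begin{proof}
The given vector $(\dot F,\dot\gamma)$ satisfies \eqref{tangent}. Choose $l$ with
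$\partial_lF(x)\ne0$. Since $\gamma$ is an embedding near $t=0$, for each $i\ne l$
there is a holomorphic germ $\xi_i$ at $x\in\CC^{n+1}$ with
$\xi_i\circ\gamma=\dot\gamma_i$. Define the germ $\xi_l$ by
\[\dot F+\sum_{i=1}^{n+1}\xi_i\,\partial_iF=0.\]
Comparison with \eqref{tangent} gives $\xi_l\circ\gamma\equiv\dot\gamma_l$ modulo
$t^{n+1}$. In particular all the $\xi_i$ vanish at $x$. Let $c_{\alpha,i}\in\CC$
be the coefficient of $(z-x)^\alpha$ in $\xi_i$. The value of
$\sum c_{\alpha,i}\theta_{\alpha,i}$ at $p$ is then $(G,\dot\gamma)$, where
$G\equiv-\sum\xi_i\partial_iF=\dot F$ modulo $\mm^{n+1}$. The polynomial
$\dot F-G$ has degree at most $d$ and vanishes to order at least $n+1$ at $x$. So
$(\dot F-G,0)$ is a linear combination of the values of the $\eta_{\alpha,\beta}$
at $p$.
\end{proof}

\subsection{Algebraic degeneracy}

Take $Q,T,\delta,m$ from Theorem \ref{technical}. The hypothesis of Theorem
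\ref{main} says that $d-1\ge(2n+1)N(N+1)$, and hence
\begin{equation}\label{budget}
(2n+1)m\le\delta.
\end{equation}
The set $\calj\cap\{Q\ne0\}$ is nonempty. By (a), its images $\Omega\subset\calx$
and $U'\subset U$ are nonempty and Zariski open. Fix $F\in U'$. Then
\[Y=X_F\setminus\{x\in\CC^{n+1}:(F,x)\in\Omega\}\]
is a proper closed algebraic subset of $X_F$.

Suppose that $f:\CC\to X_F$ is nonconstant and that $f(\CC)\not\subset Y$. Both
$f^{-1}(Y)$ and the zero set of $f'$ are discrete, so there is a $t_0$ with
$x=f(t_0)\notin Y$ and $f'(t_0)\ne0$. Let $p=(F,x,u)\in\calj$ be the $n$-jet of
$f$ at $t_0$.

By (c) and the definition of $Y$, the restriction of $Q$ to $\calj_{F,x}$ is a
nonzero polynomial of degree at most $m$. The order of vanishing $r$ of $Q$ at $p$
on the larger manifold $\calj_x$ is therefore at most $m$. By Proposition
\ref{span} there is an admissible field $\theta$ such that the degree $r$ Taylor
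term of $Q|_{\calj_x}$ at $p$ is nonzero on $\theta(p)$. Along the integral curve
of $\theta$ through $p$, the function $Q$ vanishes to order exactly $r$. Thus
\begin{equation}\label{nonzero}
(\theta^rQ)(p)\ne0.
\end{equation}

On the other hand, $\theta$ is tangent to $\calj$ and annihilates $x_1$, so
\[\theta^rQ=x_1^{2\delta}\,\theta^rT\quad\text{on }\calj.\]
The polynomials $\theta^rQ$ and $\theta^rT$ have weight $m$, and by \eqref{budget}
\[\deg_x(\theta^rQ)+2m<\delta+(2n-1)m+2m\le2\delta.\]
Specialise both polynomials to our fixed $F$. Corollary \ref{criterion} with
$e=2\delta$ gives $(\theta^rQ)(p)=0$, which contradicts \eqref{nonzero}. Hence
$f(\CC)\subset Y$, and Theorem \ref{main} is proved. \qed

\end{document}
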